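\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Specialthm}{Theorem}
\renewcommand{\theSpecialthm}{\Alph{Specialthm}}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\V{{\mathbb V}}
\def\O{{\mathcal O}}
\def\sA{{\mathcal A}}
\def\sF{{\mathcal F}}
\def\sJ{{\mathcal J}}
\def\sL{{\mathcal L}}
\def\sP{{\mathcal P}}
\def\sU{{\mathcal U}}
\def\oX{{\overline{X}}}
\def\AV{{A_g^{Vor}}}
\def\AP{{\overline{AP}_{g,d}}}
\def\hY{{\widehat{Y}}}
\def\ord{\operatorname{ord}}

\begin{document}

\title{Monodromy and the Extension of Families of Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give monodromy criteria for extending a family of abelian varieties, over a normal base of any dimension, to the second Voronoi compactification and to Alexeev's spaces of stable pairs. The monodromy that matters is that of the theta divisor. The main point is that the Hodge bundle of an \'etale cover of the theta divisor is ample on the second Voronoi compactification. The extension theorems for Jacobians and for intermediate Jacobians of cubic threefolds are special cases. We also determine the maximal AME compactification of every irreducible arithmetic locally symmetric variety, answering a question of Cautis.
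\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are complex. Let $S$ be a normal variety, $U \subset S$ a dense open subset and $p \in S$. Given a family over $U$, one would like to tell from its topology near $p$ whether the map to a compactified moduli space is regular at $p$. For curves this is understood.

\begin{thm}[Cautis \cite{c1}]\label{thm:c}
A morphism $U \rightarrow \mathcal{M}_{g,n}$ extends near $p$ to a morphism $S \rightarrow \overline{M}_{g,n}$ exactly when its local monodromy at $p$ is virtually abelian.
\end{thm}

A compactification for which virtually abelian local monodromy guarantees extension is said to have the abelian monodromy extension (AME) property. Cautis shows that the Baily-Borel compactification $A_g^{BB}$ of $\sA_g$ has it as well. However, $A_g^{BB}$ carries no family. The modular compactification is the second Voronoi compactification $\AV$, which is the normalized main component of Alexeev's space of stable pairs \cite{ale}. Maps to $\AV$ need not extend even across a normal crossing divisor.

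Here is the basic example. Over the punctured bidisk $st \ne 0$ take the abelian surfaces with period matrix
$$\tau = \frac{1}{2\pi i}\begin{pmatrix} \log st & \log (s/t) \\ \log (s/t) & \log st \end{pmatrix}.$$
The monodromy on $H_1$ is abelian, yet the limit in $A_2^{Vor}$ along the line $s=ct$ depends on $c$. Something else happens in this family: along $s=t$ the theta divisor breaks into two elliptic curves. So the theta divisors degenerate along three lines, and the local fundamental group of the complement of three lines is far from abelian. We show that indeterminacy always has such a cause.

Call a group {\em small} if it has no nonabelian free subgroup. Virtually abelian and virtually solvable groups are small. The monodromy of a fibre bundle will be taken in the group of homotopy classes of self-equivalences of the fibre.

\begin{Specialthm}\label{A}
Let $A \rightarrow U$ be a family of indecomposable principally polarized abelian varieties of dimension $g \ge 2$. Let $X \rightarrow U$ be a smooth projective family whose geometric generic fibre dominates the theta divisor. If the local monodromy of $X$ around $p$ is small then $U \rightarrow \sA_g$ extends to a regular map $S \rightarrow \AV$ in a Zariski neighbourhood of $p$.
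\end{Specialthm}

After shrinking $U$ one can always take for $X$ a resolution of the theta divisor. When $X$ exists without shrinking we get a version of Borel's extension theorem \cite{bor} for $\AV$.

\begin{cor}\label{cor:nc}
In the situation of Theorem \ref{A}, if $S$ is smooth and $S \setminus U$ is a normal crossing divisor then the period map extends to $S \rightarrow \AV$.
\end{cor}

Extension problems for $\AV$ have been treated one family at a time, by computing monodromy cones. Mumford and Namikawa \cite{nam} showed that the Torelli map extends. Casalaina-Martin, Grushevsky, Hulek and Laza \cite{cghl} proved the same for intermediate Jacobians of cubic threefolds. The Prym map does not extend \cite{fs} (see \cite{zak} for recent work). Corollary \ref{cor:nc} gives both positive results with no analysis of degenerations. For a curve $C$ take $X = C^{g-1}$. For a cubic threefold take $X = F \times F$, where $F$ is the Fano surface of lines \cite{cg}.

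Theorem \ref{A} comes from a Hodge theoretic description of $\AV$. The Hodge bundle of the \'etale cover $[g+1]^{-1}\Theta$ of the theta divisor has ample determinant on $\AV$ (Theorem \ref{thm:ample}), just as the Hodge bundle of $A$ does on $A_g^{BB}$. We also find that $\AV$ is the largest toroidal AME compactification of the moduli stack of smooth theta divisors (Theorem \ref{thm:max}).

There is a companion result for all polarizations and all divisors, including reducible and non-reduced ones. Let $\AP$ be the closure, in Alexeev's coarse moduli space, of the locus of pairs $(P,\Theta)$ where $P$ is a $g$-dimensional abelian torsor and $\Theta$ is an ample effective divisor with $h^0(\Theta)=d$.

\begin{Specialthm}\label{B}
Let $(P,\Theta) \rightarrow U$ be a family of such pairs, with $U$ shrunk so that $P \setminus \Theta \rightarrow U$ is a topological fibre bundle. If the local monodromy of $P \setminus \Theta$ around $p$ is small then the moduli map extends to a regular map $S \rightarrow \AP$ in a Zariski neighbourhood of $p$.
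\end{Specialthm}

Finally, we determine how much the monodromy on $H_1$ alone can do. A stack with the AME property has a maximal AME compactification $X_{ame}$ \cite[\S 3]{c1}. Cautis asks for $A_g^{ame}$, and suggests that for every arithmetic locally symmetric variety the maximal (projective) AME compactification is that of Baily and Borel \cite[\S 5]{c1}. In \cite{c2} he considers the analogue $X_{sme}$ for solvable groups.

\begin{Specialthm}\label{C}
Let $X = \Gamma \backslash \mathcal{D}$ be a noncompact arithmetic quotient of a bounded symmetric domain, viewed as a stack, whose group $G$ is $\Q$-simple. If $G$ has $\Q$-rank one and the unipotent radical at a cusp has one-dimensional centre, then $X_{ame}$ is the (unique) toroidal compactification. In all other cases $X_{ame} = X^{BB}$. In every case $X_{sme} = X^{BB}$.
\end{Specialthm}

Thus $A_g^{ame} = A_g^{BB}$ for all $g$, while the suggestion fails for ball quotients of dimension at least two.

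The use of Deligne's semisimplicity theorem along exceptional curves is taken from \cite{c1}. Compactifications on which a Hodge bundle is ample are constructed in great generality by Bakker, Filipazzi, Mauri and Tsimerman \cite{bfmt}. We do not use their theorem; our point is to find Hodge bundles that see the modular boundary. Auxiliary cyclic covers are a standard tool of Viehweg and Zuo \cite{vz}, and twisted cohomology of smooth hypersurfaces in a fixed abelian variety is central in the work of Lawrence and Sawin \cite{ls}.

Section \ref{s2} reduces extension problems to statements about curves in surfaces, and section \ref{s3} collects what we need about degenerations. Theorems \ref{A}, \ref{B} and \ref{C} are proved in sections \ref{s4}, \ref{s5} and \ref{s6}.

\section{Monodromy Around a Curve}\label{s2}

\subsection{Local monodromy and test curves}

As in \cite[\S 2]{c1}, the {\em local monodromy} of a representation of $\pi_1(U)$ around a connected complete subvariety of $S$ is the image of $\pi_1(V \cap U)$, where $V$ is a sufficiently small analytic neighbourhood of it. Since $S$ is normal, this does not change when $U$ is shrunk.

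A {\em test curve} is a component $E$ of a simple normal crossing divisor $D$ on a smooth projective surface $T$, together with a morphism from $T \setminus D$ to the base of our family. To {\em refine} it means to replace $T$ by a smooth generically finite cover, $D$ by a simple normal crossing divisor containing its preimage, and $E$ by a component mapping onto $E$. Refining replaces the local monodromy around $E$ by a subgroup. By refining we can spread out over $T \setminus D$ anything defined over the algebraic closure of $\C(T)$, extend over $T$ any map to a proper Deligne-Mumford stack, and make quasi-unipotent local monodromies unipotent.

\begin{lem}\label{lem:test}
Suppose a map from $U$ to a proper algebraic space $\oX$ does not extend at $p$. Then there is a test curve for which $T \rightarrow \oX$ is regular and nonconstant on $E$, and the local monodromy around $E$ is a subgroup of that around $p$.
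\end{lem}
\begin{proof}
We may assume that $S$ is projective. Resolve the map by a projective birational morphism $S' \rightarrow S$. As $S$ is normal, the fibre over $p$ is connected and is not contracted in $\oX$. Choose a curve in this fibre which is not contracted, and an irreducible surface in $S'$ which contains the curve and meets the preimage of $U$. Let $T$ be a log resolution of this surface and $E$ a curve over the chosen one. Small neighbourhoods of $E$ map into small neighbourhoods of $p$.
\end{proof}

The converse is used for the maximality statement in Theorem \ref{C}.

\begin{lem}\label{lem:contract}
Let $\oX$ be an AME compactification and $E \subset T$ a test curve with virtually abelian local monodromy. Then $T \rightarrow \oX$ contracts $E$. The same holds with ``solvable'' in place of ``abelian'' throughout.
\end{lem}
\begin{proof}
Choose a smooth curve $H \subset T$ transverse to $E$ with $H - E$ very ample, and blow up $H \cap E$. The linear system spanned by $H$ and $E + |H-E|$ becomes free. It defines a birational morphism, one of whose fibres is the proper transform of $E$. Stein factorization gives a normal projective surface on which this curve has become a point with virtually abelian local monodromy. The map to $\oX$ is regular at that point.
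\end{proof}

\subsection{Degeneration of Hodge structures}

Let $T$ be smooth and projective, $D$ a simple normal crossing divisor and $h: Z \rightarrow T \setminus D$ smooth and projective of relative dimension $n$. Assume that $R^nh_*\Q$ has unipotent local monodromies. The {\em Hodge bundle} $\sF$ of $Z$ is the canonical extension of $h_*\omega_{Z/T}$. It commutes with pullback along maps meeting $T \setminus D$. It is nef, and it equals the direct image of $\omega_{\overline{Z}/T}$ for any smooth projective model $\overline{Z} \rightarrow T$ (\cite[Theorem 5]{kaw}, \cite[II, Theorem 2.6]{k1}).

\begin{lem}\label{lem:hodge}
Let $E \subset T$ be a test curve and $\V$ a polarized integral variation of Hodge structure on $T \setminus D$ with unipotent local monodromies. If the local monodromy around $E$ is virtually solvable then the canonical extension of each $F^p$ has degree zero on $E$.
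\end{lem}
\begin{proof}
Let $E^\circ$ be $E$ minus the other components of $D$, and let $W$ be the weight filtration of a loop around $E$. Each $\mathrm{Gr}^W_k \V$ defines a polarizable variation on $E^\circ$, and $F^p|_E$ is a successive extension of the canonical extensions of the bundles $F^p\mathrm{Gr}^W_k$ \cite{sch,cks}. The monodromy group of $\mathrm{Gr}^W_k\V$ is a quotient of the local monodromy around $E$. By \cite[4.2.9]{del} the identity component of its Zariski closure is semisimple, so this group is finite. Hence these variations become constant on a finite cover, and their Hodge bundles have degree zero.
\end{proof}

\begin{prop}\label{prop:zero}
Let $E \subset T$ be a test curve and $X \rightarrow T \setminus D$ a smooth quasi-projective family which is a topological fibre bundle with small local monodromy around $E$. Let $X' \rightarrow X$ be finite \'etale and let $Z$ be as above. Suppose that either
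\begin{enumerate}
\item $X$ is projective over $T \setminus D$ and $X'$ dominates $Z$, or
\item $X'$ is a dense open subset of $Z$.
\end{enumerate}
Then every direct summand of the Hodge bundle of $Z$ has degree zero on $E$.
\end{prop}
\begin{proof}
If a loop acts on the fibre of $X$ by a map homotopic to the identity then, lifting the homotopy, it acts on the cohomology of the fibre of $X'$ as a deck transformation. So the local monodromy around $E$ on this cohomology is, modulo a finite normal subgroup, a quotient of a small group. By the Tits alternative it is virtually solvable.

Let $\V \subset R^nh_*\Q$ be the smallest subvariation containing $F^n$. Over a dense open set, pullback maps $R^nh_*\Q$ to the cohomology of the fibres of $X'$. In both cases this is injective on holomorphic $n$-forms, so the kernel is a subvariation with $F^n=0$. By semisimplicity and minimality the kernel meets $\V$ trivially. Thus Lemma \ref{lem:hodge} applies to $\V$ and $\deg \sF|_E = 0$. The summands of $\sF$ are nef, so each has degree zero.
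\end{proof}

\section{Degenerations of Abelian Varieties}\label{s3}

\subsection{Stable pairs}

A stable semiabelic pair $(P,\Theta)$ consists of a reduced projective variety, an action with finitely many orbits of a semiabelian variety $G$ of the same dimension, and an ample effective Cartier divisor containing no orbit; see \cite[\S 1.1]{ale} for the full definition. The connected components of their moduli stack are proper \cite[\S 5.10]{ale}.

We recall how limits are constructed \cite[\S\S 5.6--5.7]{ale}. Let $R$ be a complete discrete valuation ring containing $\C$, with parameter $t$, and let $(P,\Theta)$ be an abelian torsor with an ample effective divisor over its fraction field. After a finite extension, $P$ is the quotient by a lattice of a semiabelian variety whose toric part has character group $M$, and $\Theta$ is defined by a Fourier series $\theta = \sum_{\chi \in M} \theta_\chi$. Put
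$$\Pi = \mbox{convex hull of } \{(\chi,s): s \ge \ord \theta_\chi\} \subset M_\R \oplus \R.$$
The stable model $(\sP,\Theta)$ is the quotient by the lattice of the toric bundle, over the abelian part, defined by $\Pi$. It has the following properties.
\begin{enumerate}
\item[(M1)] $\sP$ is formally locally toric, with monomials $x^\chi t^s$, and its boundary is the special fibre $P_0$, which is reduced. The divisor $\Theta$ contains no stratum, and an invariant form generates $\omega_{\sP/R}$.
\item[(M2)] A section $\xi/\theta$ of $\O_P(\Theta)$ extends over $\sP$ if and only if $(\chi, \ord \xi_\chi) \in \Pi$ whenever $\xi_\chi \ne 0$.
\item[(M3)] The pair $(P,[m]^*\Theta)$ has the same polyhedron, with $M$ replaced by $\frac1m M$. So multiplication by $m$ extends to a finite morphism of stable models, which locally extracts $m$th roots of the $x^\chi$. It is \'etale in codimension one because both special fibres are reduced.
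\end{enumerate}

By (M1) every pair in $\AP$ is Gorenstein with trivial dualizing sheaf, and $(P,\epsilon\Theta)$ is semi-log canonical for small $\epsilon>0$. This is an open condition, so one rational $\epsilon$ works on all of $\AP$.

Now let $f: (\sP,\Theta) \rightarrow T$ be a family of these pairs over a smooth base, abelian outside a normal crossing divisor $D$. Then $\omega_{\sP/T} = f^*\lambda$, where $\lambda$ is the usual Hodge line bundle. By inversion of adjunction $(\sP, \epsilon\Theta + f^*D)$ is log canonical. Since $\sP$ is smooth away from $f^{-1}(D)$,
\begin{equation}\label{eq:klt}
(\sP, \alpha\Theta) \mbox{ is klt for } 0 \le \alpha < \epsilon.
\end{equation}

\subsection{Singularities of degenerate theta divisors}

A principally polarized pair $(A,\Theta)$ is log canonical \cite[17.13]{k2}, and if it is indecomposable then $\Theta$ is normal with rational singularities \cite{el}. Tenini \cite{ten} extended the first statement to stable limits. We include a proof, which is Koll\'ar's argument applied to the total space.

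\begin{lem}\label{lem:lc}
Let $f: (\sP,\Theta) \rightarrow C$ be a family of stable pairs with $d=1$ over a smooth curve, abelian away from $0 \in C$. Then $(\sP, \Theta + P_0)$ is log canonical.
\end{lem}
\begin{proof}
If not, for some $0<\delta<1$ the multiplier ideal $\sJ = \sJ((1-\delta)(\Theta+P_0))$ defines a nonempty subscheme $B$. By Koll\'ar's theorem $B$ is supported in $P_0$, so it is projective. Also $B \subset \Theta$, because $\sJ \supset \sJ(\Theta + (1-\delta)P_0) = \O(-\Theta)$.

Let $\sL$ be fibrewise numerically equivalent to $\Theta$. By Nadel vanishing the higher direct images of $\sL$ and $\sL \otimes \sJ$ are zero. So $\sL|_B$ has no higher cohomology and $f_*\sL \rightarrow H^0(B,\sL)$ is surjective. The sheaf $f_*\O(\Theta)$ is generated by the equation of $\Theta$, which vanishes on $B$. Therefore $\chi(B,\sL)=\chi(B,\O(\Theta))=0$ and $H^0(B,\sL)=0$. Apply this to the translates of $\Theta$ by \'etale local sections of $G$. They all contain $B$, so $\Theta$ contains an orbit. This is a contradiction.
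\end{proof}

\section{The Second Voronoi Compactification}\label{s4}

In this section $g \ge 2$, $m = g+1$ and $\Theta_m = [m]^*\Theta$. We prove:

\begin{thm}\label{thm:ample}
There is an ample $\Q$-divisor class $H$ on $\AV$ with the following property. Let $T$ be smooth and projective, $D$ a simple normal crossing divisor and $(A,\Theta) \rightarrow T \setminus D$ a family of indecomposable principally polarized abelian varieties with $A[m]$ constant, whose period map extends to $T \rightarrow \AV$. Let $Z$ be a simultaneous resolution of $\Theta_m$ with unipotent local monodromies, and $\sF$ its Hodge bundle. Then $\det \sF$ is numerically equivalent to the pullback of $H$.
\end{thm}

\subsection{A polarization function}

Let $Y$ be a positive semidefinite form on $\R^g$ with rational kernel and write $Y[x] = x^tYx$. Put
$$\hY(x) = \min_\mu \int Y[n] \, d\mu(n),$$
where $\mu$ runs over the finitely supported probability measures on $\Z^g$ with barycentre $x$. The function $\hY(x) - Y[x]$ is nonnegative and $\Z^g$-periodic in $x$, and concave in $Y$.

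The domains of linearity of $\hY$ form the Delaunay decomposition of $Y$, and the second Voronoi fan groups the forms according to this decomposition. In the interior of a maximal cone $\sigma$ it is a triangulation whose vertices are all the lattice points. There the minimizing measure is unique and is given by barycentric coordinates. In particular $\hY(x)$ is linear in $Y \in \sigma$. Define
$$c_x(Y) = \tfrac12 \big( \hY(x) - Y[x] \big), \qquad \Phi(Y) = m^g \sum_{x \in \frac1m \Z^g/\Z^g} c_x(Y).$$
This is a variant of the support function of the secondary polytope (\cite{gkz}, \cite[\S 5.12]{ale}).

\begin{lem}\label{lem:pol}
The function $\Phi$ defines a $\Q$-Cartier boundary divisor $D_\Phi$ on $\AV$, and $k\lambda - D_\Phi$ is ample for $k \gg 0$.
\end{lem}
\begin{proof}
It is rational, concave, $GL_g(\Z)$-invariant and linear on each cone. The barycentre $x$ of a $g$-dimensional Delaunay simplex lies in $\frac1m\Z^g$, and $2c_x(Y)$ is the mean of $Y[v-x]$ over the vertices $v$. So $\Phi(Y)>0$ for $Y \ne 0$.

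Suppose $Y,Y'$ are interior to maximal cones and $\Phi(Y+Y') = \Phi(Y)+\Phi(Y')$. Then at each $x \in \frac1m\Z^g$ a minimizing measure for $Y+Y'$ is minimizing for both $Y$ and $Y'$. Taking barycentres for $x$, we see that $Y$ and $Y'$ have the same simplices. So the domains of linearity of $\Phi$ are exactly the maximal cones. Thus a multiple of $\Phi$ is a polarization function, and $-D_\Phi$ is ample over $A_g^{BB}$ (\cite[IV.2]{amrt}, \cite[V.5.8]{fc}).
\end{proof}

We set $H = (m^{2g}+g-2)\lambda - D_\Phi$.

\subsection{Proof of Theorem \ref{thm:ample}}

\subsubsection{Part I: The class of the Hodge bundle}

Let $Y_i$ be the form describing the monodromy on $H_1(A)$ around a component $D_i$ of $D$. On an arc transverse to $D_i$ the period matrix is $\frac{\log t}{2\pi i}Y_i$ plus a holomorphic matrix, and $D_\Phi$ pulls back to $\sum \Phi(Y_i)D_i$.

The group $A[m]$ acts on $\Theta_m$, and hence on $\sF$. Locally on $T \setminus D$ translate $\Theta$ so that it is defined by Riemann's theta function $\vartheta$. For $a = \tau a' + a'' \in A[m]$, with $a',a'' \in \frac1m\Z^g$, put
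$$\vartheta_a(z) = \sum_{n \in \Z^g + a'} e^{\pi i\, n^t\tau n + 2\pi i\, n^t(z+a'')}, \qquad \psi_a(z) = \frac{\vartheta_a(mz)}{\vartheta(mz)}.$$
The $\psi_a$ form a basis of $H^0(\O(\Theta_m))$ consisting of eigenvectors, one for each character of $A[m]$. Decompose $\sF = \bigoplus \sF_a$ accordingly.

The invariant forms on $Z$ are the sections of $\omega_\Theta$, which are the restrictions of the $(g-1)$-forms on $A$. This identification comes from a morphism of polarized variations, so it respects canonical extensions. Hence $\det \sF_0 = (g-1)\lambda$.

For $a \ne 0$ we claim that $\sF_a$ is a line bundle with
\begin{equation}\label{eq:Fa}
\sF_a \equiv \lambda - \sum_i c_{a'}(Y_i) D_i.
\end{equation}
Over $T \setminus D$, the residue map identifies $\sF_a \otimes \lambda^{-1}$ with the line spanned by $\psi_a$. Give this line the metric
$$\log \|\psi\| = \int_{A_t} \log|\psi|,$$
using the Haar probability measure. If $\nu$ is the function on $A_t$ given by the norm of $\vartheta$ in the metric of invariant curvature, then $|\psi_a(z)| = \nu(mz+a)/\nu(mz)$. So $\|\psi_a\|=1$ and the metric is flat. By the Poincar\'e-Lelong formula, it remains to show that on an arc $C$ transverse to $D_i$ the bundle $\sF_a \otimes \lambda^{-1}$ is generated by $t^{c_{a'}(Y_i)}\psi_a$. This may be checked after a finite base change.

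Let $f: (\sP_m,\Theta_m) \rightarrow C$ be the stable model. By Lemma \ref{lem:lc} and (M3), the pair $(\sP_m, \Theta_m + f^*(0))$ is log canonical. Away from $0$ the divisor $\Theta_m$ has rational Gorenstein singularities by \cite{el}. So $(\sP_m,\Theta_m)$ is plt, and the total space $\Theta_m$ is normal with rational singularities \cite[5.50, 5.51, 5.22]{km}. Therefore $\sF|_C = f_*\omega_{\Theta_m/C}$. Consider
$$0 \rightarrow f_*\omega_{\sP_m/C} \rightarrow f_*\omega_{\sP_m/C}(\Theta_m) \rightarrow f_*\omega_{\Theta_m/C} \rightarrow R^1f_*\omega_{\sP_m/C}.$$
The outer terms are torsion free \cite[I, Theorem 2.1]{k1}, so $A[m]$ acts trivially on them. Thus $\sF_a \otimes \lambda^{-1}|_C$ is the corresponding eigensheaf of $f_*\O(\Theta_m)$.

The polyhedron $\Pi$ of $\vartheta$ is the region above the graph of $\frac12\hY_i$. The Fourier coefficient of $\vartheta_a$ at the class of $n \in \Z^g + a'$ has order $\frac12Y_i[n]$. By periodicity, every coefficient lies at distance exactly $c_{a'}(Y_i)$ below $\Pi$. Now (M2) gives the asserted generator, and (\ref{eq:Fa}) follows. Summing over $a$ shows that $\det\sF$ is numerically the pullback of $H$.

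\subsubsection{Part II: Ampleness}

Choose $T$ as in the theorem so that $T \rightarrow \AV$ is surjective. Each $\sF_a$ is nef, so by (\ref{eq:Fa}) the class $(m^{2g}-1)\lambda - D_\Phi$ is nef on $\AV$. As $g \ge 2$, the class $H$ lies in the interior of the segment joining this class to the ample class $k\lambda - D_\Phi$ for $k \gg 0$. So $H$ is ample. \qed

\subsection{Extending families: proof of Theorem \ref{A}}

Suppose the period map does not extend at $p$. Lemma \ref{lem:test} gives a test curve $E$ which is not contracted in $\AV$ and around which $X$ has small local monodromy. Refine it so that Theorem \ref{thm:ample} applies and the map $X \dashrightarrow \Theta \subset A$ is defined over $T \setminus D$. This map is a morphism, because $X$ is smooth and $A$ is an abelian scheme. Pulling back $[m]$ gives a finite \'etale cover $X' \rightarrow X$ which dominates $Z$. By Proposition \ref{prop:zero} we have $H \cdot E = \deg\sF|_E = 0$. This contradicts the ampleness of $H$. \qed

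\subsection{Maximality}

Let $\sU_g \subset \sA_g$ be the open substack where the theta divisor is smooth.

\begin{thm}\label{thm:max}
$\AV$ is an AME compactification of $\sU_g$. It dominates every toroidal compactification of $A_g$ which is an AME compactification of $\sU_g$.
\end{thm}
\begin{proof}
The first statement is Theorem \ref{A} with $X = \Theta$. For the second, we show that theta divisors are smooth near the zero-dimensional stratum of a maximal cone $\sigma$. This is a periodic form of a familiar property of discriminants \cite{gkz}.

Otherwise there are $\tau_k$ tending to this stratum and singular points $z_k$ of the theta divisors. Put $Y_k = \operatorname{Im}\tau_k$. Every nonzero linear function which is nonnegative on $\sigma$ tends to infinity on $Y_k$. The terms $u_k(n)$ of the series $\vartheta(\tau_k,z_k)$ have absolute value $e^{-h_k(n)}$, where $h_k(n)$ is $\pi Y_k[n]$ plus a linear function of $n$. Translating $z_k$ by a period, we may assume $h_k \ge h_k(0) = 0$ on $\Z^g$.

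For a measure $\mu$ with barycentre $x$, the function $\ell_\mu(Y) = \int Y[n]\,d\mu - \hY(x)$ is linear and nonnegative on $\sigma$. It vanishes identically for only one such $\mu$. Since $h_k \ge 0$ on the lattice,
\begin{equation}\label{eq:h}
\int h_k\,d\mu \ge \pi\,\ell_\mu(Y_k).
\end{equation}
Fix $Y_0$ interior to $\sigma$, so that $Y_k - Y_0 \in \sigma$ for large $k$. Taking $\mu = \frac12(\delta_0+\delta_n)$ gives $h_k(n) \ge \frac{\pi}{2}Y_0[n] - \mathrm{const}$. So along a subsequence the $u_k(n)$ have limits $u(n)$ with
$$u(0)=1, \qquad \sum u(n) = 0, \qquad \sum n\,u(n) = 0.$$
The support of $u$ is therefore affinely dependent, and carries two different finitely supported probability measures with the same barycentre. For one of them the right side of (\ref{eq:h}) tends to infinity, while the left side stays bounded. This proves smoothness.

Hence, on a level cover of $\AV$, the local fundamental group of $\sU_g$ at this stratum is abelian. The map to any AME compactification is regular there. If the target is toroidal for a fan $\Sigma$, then all arcs whose monodromy is interior to $\sigma$ have the same limit, so the interior of $\sigma$ meets no wall of $\Sigma$. Thus the second Voronoi fan refines $\Sigma$.
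\end{proof}

\section{The Moduli Space of Stable Semiabelic Pairs}\label{s5}

For a general divisor Lemma \ref{lem:lc} fails and only (\ref{eq:klt}) is available. We make up for this by using that $\Theta$ becomes divisible on isogenous abelian varieties. Cyclic covers of high degree then have Hodge bundles that do not see the singularities of $\Theta$.

\subsection{Roots of the polarization}

Fix $\epsilon$ as in (\ref{eq:klt}) and an integer $N > (g+2)/\epsilon$. Let $E \subset T$ be a test curve for the family $(P,\Theta)$.

Over the algebraic closure of $\C(T)$ choose an origin on $P$ and put $\Theta^i = [N^i]^*\Theta$ for $i=0,1,2$. The class of $\Theta^1$ is divisible by $N$, since it is algebraically equivalent to $N^2\Theta$ and $\mathrm{Pic}^0$ is divisible. So there are a divisor $L_1$ and a rational function $\varphi$ with
\begin{equation}\label{eq:root}
\operatorname{div}\varphi = \Theta^1 - NL_1.
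\end{equation}
Extracting an $N$th root of $[N]^*\varphi$ gives a finite \'etale cover $X'$ of $P \setminus \Theta^2$, and hence of $P \setminus \Theta$. Let $Z$ be a smooth projective compactification of $X'$.

Refine the test curve so that all of this spreads out over $T \setminus D$, with $Z$ smooth and with unipotent local monodromies, and so that the three pairs extend to families of stable pairs $(\sP_i,\Theta^i) \rightarrow T$. On $\sP_1$, equation (\ref{eq:root}) holds up to a divisor supported over $D$. Finally, pass to a Kawamata cover \cite[Theorem 17]{kaw} ramified to order $N$ along $D$. This makes that divisor divisible by $N$, and we absorb it into the Weil divisor $L_1$.

Multiplication by $N$ extends to finite morphisms $\sP_2 \rightarrow \sP_1 \rightarrow \sP_0$ which are \'etale in codimension one. Indeed, by (M3) the normalization of $\sP_i$ in the function field of $\sP_{i+1}$ agrees with $\sP_{i+1}$ outside finitely many fibres. These have codimension two and the ample divisors correspond, so the two varieties are isomorphic. Let $L$ be the pullback of $L_1$ to $\sP_2$, so that $NL \sim \Theta^2$.

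\begin{lem}\label{lem:cartier}
The divisor $L$ is Cartier.
\end{lem}
\begin{proof}
Since $\sP_2$ is klt and $L$ is $\Q$-Cartier, $\O(L)$ is Cohen-Macaulay \cite[5.25]{km}. Let $q \in \sP_2$, and choose a smooth curve in $T$ through the image of $q$ and not contained in $D$. The restriction of $\O(L)$ over this curve is Cohen-Macaulay of rank one, hence reflexive. By Nakayama's lemma it suffices to show that this restriction is invertible at $q$. We can check this after finite base change and completion, so we may use (M1) and (M3).

Let $u$ be an equation for $NL_1$ at the image of $q$. Its $N$th root defines a cover of a complete toric local ring which is \'etale away from the boundary. Such covers are Kummer, by logarithmic purity \cite[\S 3]{moc}. So $u$ is an $N$th power times a monomial $x^\chi t^s$. By (M3), at $q$ it becomes an $N$th power times $t^s$. The divisor of $u$ is divisible by $N$ and that of $t$ is reduced, so $N$ divides $s$. Hence $u$ is an $N$th power and $L$ is principal at $q$.
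\end{proof}

\subsection{Proof of Theorem \ref{B}}

By Lemma \ref{lem:test}, it suffices to show that a test curve $E$ around which $P \setminus \Theta$ has small local monodromy is contracted in $\AP$. Refine it as above and write $f: \sP_2 \rightarrow T$.

The cyclic cover of $\sP_2$ defined by $NL \sim \Theta^2$ is birational to $Z$. By the usual formula for the canonical sheaf of a resolved cyclic cover \cite[\S 3]{ev}, the Hodge bundle of $Z$ is
$$\sF = \bigoplus_{j=0}^{N-1} f_*\big( \omega_{\sP_2/T}(jL) \otimes \sJ(\tfrac{j}{N}\Theta^2) \big).$$
Property (\ref{eq:klt}) passes from $\sP_0$ to $\sP_2$ \cite[5.20]{km}, so the multiplier ideals are trivial for $j \le g+2$. Put $e(j) = \deg f_*\omega_{\sP_2/T}(jL)|_E$. Proposition \ref{prop:zero} gives
$$e(0) = e(1) = \dots = e(g+2) = 0.$$

The vanishing of $e(0)$ says that $\lambda \cdot E = 0$. For $j \ge 1$ the higher direct images of $\omega_{\sP_2/T}(jL)$ vanish by Kawamata-Viehweg, so its direct image commutes with restriction to $E$. By Lemma \ref{lem:cartier} and Riemann-Roch, for $j \ge 1$ the function $e(j)$ is a polynomial of degree at most $g+1$, in which $j^{g+1}$ has coefficient $(L^{g+1} \cdot f^{-1}E)/(g+1)!$. It has $g+2$ zeros, so this coefficient vanishes.

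By the projection formula, the top self-intersection of $\Theta$ on the family $\sP_0|_E$ is zero. The relative canonical class of this family is the pullback of $\lambda|_E$, so it is numerically trivial. Therefore
$$(K_{\sP_0|_E/E} + \epsilon\Theta)^{g+1} = 0.$$
For a family of semi-log canonical stable pairs over a smooth complete curve, this number is positive unless all fibres are isomorphic \cite[Theorem 1.2]{px}. So the pairs $(P_t,\Theta_t)$ for $t \in E$ are all isomorphic.

A point of $\AP$ also records the group action, but for this there are only countably many choices. Indeed, the smooth locus of $P_t$ is the union of the open orbits, and a connected algebraic group acts on each of these by translations. So $\operatorname{Aut}^0(P_t)$ is semiabelian, and has countably many closed connected subgroups. Thus $E$ has countable image in $\AP$ and is contracted. \qed

\section{Locally Symmetric Varieties}\label{s6}

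We now prove Theorem \ref{C}. The AME property passes up and down finite \'etale covers \cite[Proposition 3.1]{c1}, and the same proof applies to solvable groups. So we may assume that $\Gamma$ is neat.

\subsection{The boundary}

We recall some facts from \cite[Chapter III]{amrt}. Let $\pi: X^\Sigma \rightarrow X^{BB}$ be a smooth projective toroidal compactification. A rational boundary component $F$ gives a stratum $X_F \subset X^{BB}$ and a maximal rational parabolic subgroup. Let $W_F$ be its unipotent radical, $U_F$ the centre of $W_F$ and $V_F = W_F/U_F$.

Near $\pi^{-1}(X_F)$, the variety $X^\Sigma$ is the image of a partial compactification of $(\Gamma \cap U_F) \backslash \mathcal{D}$ under a local isomorphism. The fibre of $\pi$ over $y \in X_F$ is the image of a bundle $B_y \rightarrow A_y$. Here $A_y$ is an abelian torsor with universal cover $V_F$, and the fibre of the bundle is a connected, locally finite union of complete toric varieties.

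The subgroup $\Gamma_F \subset \Gamma$ fixing $F$ pointwise acts on $B_y$, compatibly with an affine action on $A_y$. Let $G_F$ be the pointwise stabilizer of $F$ in $G(\R)$, modulo $W_F$. The image of $\Gamma_F$ is a lattice in the subgroup $G_F^1 \subset G_F$ preserving volume on $U_F$. A maximal $\R$-split torus of $G_F$ has coordinates $t_1, \dots, t_k$ in which the weights on $V_F$ are among the $t_i$. The weights on $U_F$ are of the form $t_it_j$, and each $t_i^2$ occurs exactly once. In particular $k \ge 2$ if $\dim U_F \ge 2$.

If $X_{F'}$ is another stratum in the closure of $X_F$ then $\dim U_{F'} > \dim U_F$. So the first case of Theorem \ref{C} occurs exactly when some compact stratum has $\dim U_F = 1$. We call this the {\em exceptional case}.

\subsection{Proof of Theorem \ref{C}}

\subsubsection{Part I: Extension to $X^{BB}$}

The adjoint representation gives a polarized variation of Hodge structure on $X$. The canonical extension of $\det F^1$ is the pullback of an ample bundle on $X^{BB}$ \cite[Proposition 3.4]{mum}. By Lemmas \ref{lem:test} and \ref{lem:hodge}, a map to $X$ with virtually solvable local monodromy extends to $X^{BB}$. This half was anticipated in \cite[\S 5]{c1}.

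Since $X^\Sigma$ has normal crossing boundary, we obtain morphisms
$$X^\Sigma \xrightarrow{\ \mu\ } X_{ame} \longrightarrow X^{BB}.$$
It remains to see which fibres of $\pi$ are contracted by $\mu$.

\subsubsection{Part II: The general case}

A rational curve in a fibre of $B_y \rightarrow A_y$ has the same normalization as its image in $X^\Sigma$. So a neighbourhood of a test curve mapping onto this image lifts to the partial compactification, and its local monodromy lies in the abelian group $\Gamma \cap U_F$. By Lemma \ref{lem:contract} all these curves are contracted. Hence $\mu|_{B_y}$ factors through a $\Gamma_F$-invariant morphism $A_y \rightarrow X_{ame}$.

Suppose $\dim U_F \ge 2$ and this morphism is not constant. Pull back a nonconstant rational function from its image. The divisor of zeros is nonzero and invariant, so it gives a nonzero semipositive Hermitian form $h$ on $V_F$ fixed by $\Gamma_F$. By the Borel density theorem, $h$ is fixed by every $\R$-diagonalizable one-parameter subgroup of $G_F^1$. As $k \ge 2$, there is such a subgroup on which no $t_i$ is trivial. Then $h(v,v)=0$ for every weight vector $v$, and semipositivity forces $h=0$. This contradiction shows that $\mu$ contracts every fibre over $X_F$.

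Now suppose $\dim U_F = 1$ and $X_F$ is not compact. Its closure contains a point of a stratum of the kind just treated. Near that point $X_{ame} \rightarrow X^{BB}$ is finite and birational, hence an isomorphism. So $\mu$ contracts the fibres over a nonempty open subset of $X_F$. The morphism $\pi^{-1}(X_F) \rightarrow X_F$ is smooth and proper with fibres $A_y$, so its fibre product with itself is irreducible. By continuity $\mu$ contracts all its fibres.

Outside the exceptional case this covers all strata. So $X_{ame} = X^{BB}$, and hence also $X_{sme} = X^{BB}$.

\subsubsection{Part III: The exceptional case}

Here all rational boundary components are conjugate, the fan is unique and the boundary fibres of $\pi$ are the $A_y$. The intersection of $X$ with a small neighbourhood of $A_y$ has fundamental group $\Gamma \cap W_F$. This is a central extension of $\pi_1(A_y)$ by $\Z$ whose commutator pairing is a polarization.

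Let $E$ be a test curve with virtually abelian local monodromy. By Lemma \ref{lem:hodge} it is contracted in $X^{BB}$. If it is not contracted in $X^\Sigma$, it maps nonconstantly to some $A_y$. The polarization has positive degree on $E$, so the commutator pairing is nonzero on the image of $\pi_1(E)$. Pushing two loops of $E$ off $D$, we find two elements of the local monodromy whose commutator is central and of infinite order. This is impossible in a virtually abelian group. By Lemma \ref{lem:test}, $X^\Sigma$ is an AME compactification, so $X_{ame} = X^\Sigma$.

Finally, a test curve mapping to $A_y$ has nilpotent local monodromy. By Lemma \ref{lem:contract} each $A_y$ is contracted in $X_{sme}$, so $X_{sme} = X^{BB}$. \qed

\begin{Remark}
Maximality of $A_g^{BB}$ among projective AME compactifications is stated in \cite[Theorem 5.1]{c1}. The argument given there for $g=2$ treats a circle bundle over an elliptic curve as having abelian fundamental group. The computation in Part III shows that the local monodromy in question contains a Heisenberg group. Part II does not use that argument, and so it also completes the proof of that statement.
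\end{Remark}

\section{Some final remarks}

\subsection{Is there an ``only if''?}

Unlike Theorem \ref{thm:c}, our criteria are only sufficient conditions. For instance, three points can collide on a fixed elliptic curve inside $\overline{AP}_{1,3}$, and the resulting braid monodromy is not small. For $\AV$, Theorem \ref{thm:ample} does give an exact criterion in terms of Hodge theory: the period map extends at $p$ if and only if the Hodge bundle of $[g+1]^{-1}\Theta$ has degree zero on every test curve over $p$.

\subsection{What about other stable varieties?}

One can ask whether the compactification by stable varieties of every moduli stack of canonically polarized manifolds has the AME property. We have not been able to decide this. The arguments above use \'etale covers of the fibres to produce enough Hodge bundles, and they say nothing when the fibres are simply connected.

\end{document}
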